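\documentclass[reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sym}{{\mathbb S}}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark*}{Remark}
\newtheorem*{lemma*}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Morse theory on graphs and congruences]
{Morse theory on graphs and the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite graph with an axial function $\alpha$ and an
acyclic polarization. Guillemin and Zara proved that the equivariant
cohomology ring $H(\Gamma,\alpha)$ has a basis of ``Thom classes'',
supported on the flow-ups of the vertices, if and only if the same is true
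of each subgraph formed by the edges whose weights lie in a given plane.
We give a short proof of this theorem. The classes are built one vertex at
a time, and the only algebraic input is unique factorization of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

We begin with conventions. Graphs are finite, and may be disconnected or
have multiple edges. A graph $\Gamma$ has vertex set $V$ and set of oriented
edges $E$; an edge $e\in E$ runs from $i(e)$ to $t(e)$, and $\bar e$ is its
reverse. Let $\fg$ be a real vector space of dimension $n\geq 2$, and let
$S=\Sym(\fg^*)$ be the ring of polynomials on $\fg$. Suppose that every edge
carries a weight $\alpha_e\in\fg^*$, subject to the axioms recalled in
Section~\ref{sec:main}. The \emph{cohomology ring} $H(\Gamma,\alpha)$, which
goes back to Goresky, Kottwitz and MacPherson \cite{GKM}, is the graded
$S$-algebra of maps $f:V\to S$ such that
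\begin{equation}\label{eq:gkm}
f(i(e))\equiv f(t(e)) \pmod{\alpha_e}
\end{equation}
for all $e\in E$. Its elements are called \emph{classes}.

Fix $\xi\in\fg$ with $\alpha_e(\xi)\neq0$ for all $e$, and assume that the
edges with $\alpha_e(\xi)>0$ form no oriented cycle. Then there is an
injective function $\phi:V\to\RR$, a \emph{Morse function}, which increases
along these edges. We write $q<p$, and say that $q$ is \emph{below} $p$, if
$\phi(q)<\phi(p)$. The \emph{index} $\sigma_p$ is the number of edges
descending from $p$, and $b_k$ is the number of vertices of index $k$. The
\emph{flow-up} $F_p$ consists of $p$ and the vertices that can be reached
from $p$ by an ascending path. The analogy with Morse theory on manifolds
raises three questions.
\begin{enumerate}
\item Is $H(\Gamma,\alpha)$ free over $S$?
\item Does a minimal set of homogeneous generators have exactly $b_k$
members of degree $k$?
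\item Is there a basis $\{\tau^{(p)}\}_{p\in V}$ with $\tau^{(p)}$
homogeneous of degree $\sigma_p$ and supported on $F_p$?
\end{enumerate}
When all three answers are yes, $(\Gamma,\alpha)$ is said to satisfy the
\emph{Morse package}. For a subspace $W\subset\fg^*$, let $\Gamma_W$ be the
graph with vertex set $V$ and edges $\{e:\alpha_e\in W\}$. Its weights are
regarded as elements of $W$, so its classes take values in $\Sym(W)$. The
following is the main theorem of \cite{GZ2}.

\begin{theorem*}[Guillemin--Zara]
The Morse package for $(\Gamma,\alpha)$ implies the Morse package for
$(\Gamma_W,\alpha)$, for every subspace $W\subset\fg^*$. In the other
direction, the Morse package for all $(\Gamma_W,\alpha)$ with $\dim W=2$
implies the Morse package for $(\Gamma,\alpha)$.
\end{theorem*}

The second assertion is the difficult one. Guillemin and Zara first obtained
it in \cite{GZ1}, assuming that any three weights at a vertex are
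independent. To remove this assumption in \cite{GZ2} (see also \cite{GZ3}),
they regard the level sets of $\phi$ as hypergraphs, define the cohomology of
these by duality with respect to an integral, and follow it across the
critical values by inverting Vandermonde matrices. A cutting construction and
a count of dimensions complete their argument. McDaniel \cite{McD} extended
the theorem to a larger class of one-skeleta, again using integrals and
cross-sections, together with the surjectivity of Kirwan maps.

The proof given here uses none of these tools. We work with the set of
vertices \emph{below} a level, and not with the level set. To extend a class
over the next vertex one has to find a single polynomial with prescribed
residues modulo the weights of the descending edges, and the Morse package
holds exactly when this is always possible. A Chinese remainder lemma shows
that such a system of congruences is solvable as soon as, for each plane $W$,
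the congruences with moduli in $W$ are solvable. These subsystems are the
extension problems for the graphs $\Gamma_W$, and the difficult assertion
follows.

\begin{example}
{\bf Three weights in a plane.} In $\RR[x,y]$ consider
\[
g\equiv0\pmod x,\qquad g\equiv0\pmod y,\qquad g\equiv x\pmod{x+y}.
\]
Any two of these congruences have a common solution. All three do not, since
$g$ would be a multiple of $xy$, whose restriction to the line $x+y=0$
vanishes to second order at the origin. So it is not enough to test the
congruences in pairs; all the weights in a plane must be treated together.
\end{example}

Several of the ideas have precedents. Extending sections over one vertex at
a time is how Braden and MacPherson \cite{BM} construct their canonical sheaf
on a moment graph, and in the language of Fiebig \cite{Fi} our extension
property is a flabbiness condition on the structure sheaf. The closest
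antecedent of our argument is the theorem on ``planar relations'' in
\cite{BM}: for the canonical sheaf on the moment graph of a projective
variety, the boundary data at a vertex can be recognized on planar subgraphs.
Here we need a statement of the same shape for the structure sheaf, with no
variety present. The triangular elimination in Section~\ref{sec:cross} is
standard (compare \cite[Section 2.4]{GZ1}). We claim no novelty for the
Chinese remainder lemma either. It is an elementary instance of the fact that
regular functions on a hypersurface extend across subsets of codimension two,
its proof is Newton's method of interpolation, and related problems are
treated in \cite{HS} and \cite{BDR}. The contribution of this paper is the
observation that this lemma is all that the theorem requires. No result from
these references is used in the proofs.

The paper is arranged as follows. Section~\ref{sec:main} contains the precise
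statements, and Section~\ref{sec:cross} the extension criterion. The two
halves of the theorem are proved in Sections~\ref{sec:onlyif} and
\ref{sec:if}. In Section~\ref{sec:dim} we compare the different formulations
of the Morse package. The lemma on congruences is proved in the Appendix.

\section{The Main Result}\label{sec:main}

We assume that $\alpha:E\to\fg^*$ satisfies two axioms.
\begin{enumerate}[{A}1:]
\item The weights of the edges issuing from any one vertex are pairwise
linearly independent.
\item $\alpha_{\bar e}=-\alpha_e$ for every edge $e$.
\end{enumerate}
An \emph{abstract one-skeleton} in the sense of \cite{GZ2} is also required
to have constant valence and to satisfy a third axiom, which compares the
weights at the two ends of an edge; moreover $\xi$ is taken there to be
generic. We need none of these conditions.

The vector $\xi$ and the Morse function $\phi$ are fixed from now on. Each
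$\Gamma_W$ inherits A1, A2, the orientation and the Morse function from
$\Gamma$. Whatever we prove for $\Gamma$ therefore applies to $\Gamma_W$,
whether its weights are regarded as lying in $W$ or in $\fg^*$. Put
\[
D_p=\{e\in E: i(e)=p,\ t(e)<p\},\qquad \nu_p=\prod_{e\in D_p}\alpha_e,
\]
so that $\nu_p$ is a non-zero homogeneous polynomial of degree $\sigma_p$.

\begin{definition}
A \emph{generating class at} $p$ is a class $\tau^{(p)}$, homogeneous of
degree $\sigma_p$ and supported on $F_p$, with $\tau^{(p)}(p)=\nu_p$. A
\emph{generating family} is a choice of a generating class at every vertex.
\end{definition}

Homogeneity is harmless: a class with the other two properties can be
replaced by its component of degree $\sigma_p$. Note also that a class on a
graph is an independent choice of a class on each connected component, and
that $F_p$ lies in the component of $p$. Thus a graph admits a generating
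family if and only if each of its components does.

\begin{theorem}\label{th:equiv}
The following are equivalent:
\begin{enumerate}[(i)]
\item $(\Gamma,\alpha)$ admits a generating family;
\item $(\Gamma,\alpha)$ satisfies the Morse package;
\item $\dim H^m(\Gamma,\alpha)=\sum_k b_k\dim S^{m-k}$ for all $m\geq0$,
where superscripts denote homogeneous components and $S^j=0$ for $j<0$.
\end{enumerate}
\end{theorem}

The theorem of the introduction thus takes the following form.

\begin{theorem}\label{th:main}
The pair $(\Gamma,\alpha)$ admits a generating family if and only if, for
each two-dimensional $W\subset\fg^*$, all connected components of
$(\Gamma_W,\alpha)$ admit one. In that case $(\Gamma_W,\alpha)$ admits a
generating family for subspaces $W$ of every dimension.
\end{theorem}

For completeness we also prove the uniqueness statement that accompanies this
theorem in \cite{GZ2}.

\begin{theorem}\label{th:unique}
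If $\sigma_q>\sigma_p$ for all $q\in F_p\setminus\{p\}$, there is at most one
generating class at $p$.
\end{theorem}

\section{Crossing a critical value}\label{sec:cross}

A \emph{class below} $p$ is a map $f:\{q\in V:q<p\}\to S$ which satisfies
\eqref{eq:gkm} on every edge with both ends below $p$. We can extend $f$ over
$p$, with value $g\in S$ there, exactly when
\begin{equation}\label{eq:ext}
g\equiv f(t(e))\pmod{\alpha_e}\qquad\text{for all }e\in D_p.
\end{equation}
By A1 the moduli are pairwise non-proportional primes of $S$. Consequently:
\begin{equation}\label{eq:div}
\begin{gathered}
\text{if $f(t(e))=0$ for all $e\in D_p$, then the solutions}\\
\text{of \eqref{eq:ext} are precisely the multiples of $\nu_p$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:ext}
The following are equivalent:
\begin{enumerate}[(a)]
\item there is a generating family;
\item for every $p$ there is a class $\tau^{(p)}$ which vanishes below $p$
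and equals $\nu_p$ at $p$;
\item for every $p$ and every class $f$ below $p$, the system \eqref{eq:ext}
has a solution.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). No vertex of $F_p$ is below $p$.

(b)$\Rightarrow$(c). If $f\neq0$, let $q$ be the lowest vertex at which $f$
is non-zero. By \eqref{eq:div}, $f(q)=u\nu_q$ for some $u\in S$. Subtracting
the restriction of $u\tau^{(q)}$ from $f$ leaves a class below $p$ which
vanishes at $q$ and below $q$. Repeating this step, we find that $f$ is the
restriction of an $S$-linear combination $h$ of the classes $\tau^{(q)}$.
Then $g=h(p)$ solves \eqref{eq:ext}.

(c)$\Rightarrow$(a). Fix $p$. We define $\tau(q)$ for the vertices $q$ in
increasing order, so that at each stage the congruences on the edges of $D_q$
hold. Put $\tau(q)=0$ if $q\notin F_p$, and $\tau(p)=\nu_p$. In both cases no
edge descending from the vertex in question ends in $F_p$, so these values
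are allowed by \eqref{eq:div}. At every other vertex use (c) to choose a
value. The result is a class, and its component of degree $\sigma_p$ is a
generating class at $p$.
\end{proof}

\section{The ``only if'' part of Theorem \ref{th:main}}\label{sec:onlyif}

As in \cite[Section 3]{GZ2}, the idea is to divide out the weights that do
not lie in $W$. Let $W\subset\fg^*$ be any subspace, and let $\tau$ be a
generating class at $p$ on $\Gamma$. Write $\nu_p=\nu_p^W\mu$, where
$\nu_p^W$ is the product of the weights $\alpha_e$, $e\in D_p$, that lie in
$W$, and $\mu$ is the product of the others.

Choose a basis $y_1,\dots,y_k$ of a complement of $W$, so that
$S=\Sym(W)[y_1,\dots,y_k]$. The polynomial $\mu$ is homogeneous, and its
image in $S/WS=\RR[y_1,\dots,y_k]$ is non-zero. Hence the coefficient in
$\mu$ of some monomial $y^I$ is a non-zero real number $c$. Taking the
coefficient of $y^I$ and dividing by $c$ defines an $\Sym(W)$-linear map
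\[
\lambda:S\to\Sym(W),\qquad \lambda(\mu)=1.
\]
For $\alpha_e\in W$ we have $\lambda(\alpha_eS)\subset\alpha_e\Sym(W)$, so
$\lambda\circ\tau$ is a class on $\Gamma_W$. It vanishes below $p$, and its
value at $p$ is $\nu_p^W$. Thus $\Gamma_W$ satisfies condition (b) of
Proposition~\ref{prop:ext}, and admits a generating family. \qed

\section{The ``if'' part of Theorem \ref{th:main}}\label{sec:if}

Suppose that $\Gamma_W$ admits a generating family for every plane
$W\subset\fg^*$. Since $\Sym(W)\subset S$, this is still a generating family
when the weights of $\Gamma_W$ are regarded as lying in $\fg^*$. So
$\Gamma_W$ satisfies condition (c) of Proposition~\ref{prop:ext} for
$S$-valued classes.

Let $f$ be a class below $p$ on $\Gamma$. Then $f$ is also an $S$-valued
class below $p$ on each $\Gamma_W$. Hence, for every plane $W$, those
congruences in \eqref{eq:ext} with $\alpha_e\in W$ have a common solution. By
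the lemma in the Appendix, the whole system \eqref{eq:ext} has a solution.
Thus $\Gamma$ satisfies (c), and admits a generating family. \qed

\begin{remark*}
The proof uses only that the orientation is acyclic and that, for each $p$,
the weights $\alpha_e$, $e\in D_p$, are non-zero and pairwise independent. It
is valid over any field, and for any acyclic orientation with this property,
whether or not it comes from a vector $\xi$. In particular it covers the
one-skeleta of \cite{McD}.
\end{remark*}

\section{Bases and dimensions}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
(i)$\Leftrightarrow$(ii). The elimination in the proof of
Proposition~\ref{prop:ext}, applied to a class defined on all of $V$, shows
that a generating family spans $H(\Gamma,\alpha)$. It is linearly
independent, because the matrix $(\tau^{(p)}(q))$ is triangular with diagonal
entries $\nu_p\neq0$. So it is a basis as in the third question of the
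introduction, and this answers the first two questions as well. Conversely,
given such a basis, \eqref{eq:div} and a comparison of degrees give
$\tau^{(p)}(p)=c_p\nu_p$ with $c_p\in\RR$. The square triangular matrix
$(\tau^{(p)}(q))$ has independent rows, so every $c_p$ is non-zero, and the
classes $c_p^{-1}\tau^{(p)}$ form a generating family.

(i)$\Leftrightarrow$(iii). Filter $H(\Gamma,\alpha)$ by the graded submodules
$H_p$ of classes vanishing below $p$. By \eqref{eq:div}, evaluation at $p$
maps $H_p$ into $\nu_pS$, and its kernel is the next term of the filtration
(zero, if $p$ is the top vertex). Hence
\[
\dim H^m(\Gamma,\alpha)\leq\sum_{p\in V}\dim S^{m-\sigma_p}.
\]
Equality holds for all $m$ exactly when every map $H_p\to\nu_pS$ is onto,
which is condition (b) of Proposition~\ref{prop:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
The difference of two generating classes at $p$ has degree $\sigma_p$ and is
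supported on $F_p\setminus\{p\}$. If it were non-zero, then by \eqref{eq:div}
its value at the lowest vertex $q$ of its support would be a non-zero
multiple of $\nu_q$. This is impossible, since $\sigma_q>\sigma_p$.
\end{proof}

\section*{Appendix}

\begin{lemma*}
Let $\alpha_1,\dots,\alpha_r\in\fg^*$ be non-zero and pairwise linearly
independent, and let $f_1,\dots,f_r\in S$. Suppose that for every plane
$W\subset\fg^*$ there is $g_W\in S$ with
\[
g_W\equiv f_i\pmod{\alpha_i}\qquad\text{whenever }\alpha_i\in W.
\]
Then there is $g\in S$ with $g\equiv f_i\pmod{\alpha_i}$ for all $i$.
\end{lemma*}

\begin{proof}
We use induction on $r$, the case $r\leq1$ being trivial. By induction the
first $r-1$ congruences have a common solution. Subtracting it from all the
$f_i$ and all the $g_W$, we may assume that $\alpha_i$ divides $f_i$ for
$i<r$. Let a bar denote the image in the polynomial ring $S/\alpha_rS$.

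Let $W_1,\dots,W_m$ be the distinct planes spanned by $\alpha_r$ and one of
the $\alpha_i$, $i<r$. Each $\alpha_i$ with $i<r$ lies in exactly one of
them. Let $P_j$ be the product of those that lie in $W_j$. Each of these
factors divides $g_{W_j}$, so $P_j$ divides $g_{W_j}$. Since
$\alpha_r\in W_j$, we also have $\bar g_{W_j}=\bar f_r$. Therefore $\bar P_j$
divides $\bar f_r$.

The linear factors of $\bar P_j$ all span the line $W_j/\RR\alpha_r$, and
different $j$ give different lines. So the $\bar P_j$ are pairwise coprime,
and their product $\bar\alpha_1\cdots\bar\alpha_{r-1}$ divides $\bar f_r$.
Choose $u\in S$ with $\bar f_r=\bar u\,\bar\alpha_1\cdots\bar\alpha_{r-1}$.
Then $g=u\,\alpha_1\cdots\alpha_{r-1}$ satisfies all $r$ congruences.
\end{proof}

\end{document}
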